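\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{Counting realisations via stresses:\\ exponential bounds in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
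The realisation number of a rigid graph in dimension $d$ counts the complex frameworks, up to congruence, that share the edge lengths of a generic one. By work of Connelly and of Gortler, Healy and Thurston, it equals one exactly when the stress matrices of a generic framework have a common kernel of dimension $d+1$. We prove a quantitative form of this theorem. If the common kernel has dimension $d+1+\kappa$, then the logarithm of the realisation number equals $\kappa$ up to a factor depending only on $d$. As a consequence, in every dimension, every minimally rigid graph has a number of realisations that is exponential in its number of vertices. Moreover, we show that the best exponent in this last statement tends to zero with $d$, at a polynomial rate.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} $(G,p)$ in dimension $d$ consists of a graph $G$ together with a \emph{realisation} $p$, which assigns a point of $\RR^d$ to each vertex. The graph is \emph{$d$-rigid} if the edge lengths of a generic realisation determine it up to finitely many possibilities, modulo isometries. It is \emph{minimally $d$-rigid} if this property is lost whenever an edge is deleted. When complex solutions are allowed, the number of possibilities depends on $G$ alone. It is called the \emph{$d$-realisation number} and is written $c_d(G)$.

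The equality $c_d(G)=1$, which is equivalent to generic global rigidity \cite{GT14}, is understood in all dimensions. Hendrickson \cite{Hen92} showed that it fails for a graph on at least $d+2$ vertices as soon as some edge is indispensable for rigidity. Connelly \cite{Con05} and Gortler, Healy and Thurston \cite{GHT10} characterised it by linear algebra. The stress matrices of a generic framework share a kernel of dimension at least $d+1$. We write this dimension as $d+1+\kappa_d(G)$ and call $\kappa_d(G)$ the \emph{stress defect}. Then $G$ is globally rigid if and only if $\kappa_d(G)=0$.

Much less is known about how large $c_d(G)$ is when it exceeds one. In the plane it can be computed by a recursive algorithm \cite{Cap+18,Dew+25}, and for minimally $2$-rigid graphs Clarke et al.\ \cite{Cla+25} expressed it as an intersection number of Bergman fans. These methods depend on the factorisation of $x^2+y^2$, which has no counterpart for $d\geq3$. Exponential upper bounds in all dimensions go back to Borcea and Streinu \cite{BS04}.

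Lower bounds have proved harder to find. Jackson and Owen \cite{JO19} conjectured that $c_2(G)\geq 2^{n-3}$ for minimally $2$-rigid graphs on $n$ vertices and proved this for planar graphs, while the best general bound recorded in \cite{Cla+25} is $c_2(G)\geq2$. Grasegger, Koutschan and Tsigaridas \cite{GKT20} asked for a lower bound in dimension three, and Grasegger \cite{Gra25} gave upper bounds on the smallest realisation number in higher dimensions. Recently Dewar, Nixon and Smith \cite{DNS26} proved that $c_3(G)\geq 2^{n-4}$ for triangulated spheres, using their construction by vertex splitting. For $d\geq3$ we know of no earlier bound that holds for all minimally $d$-rigid graphs and tends to infinity with $n$.

We will determine $\log c_d(G)$ up to a constant factor, for every $d$ and every $d$-rigid graph. No combinatorial description of $d$-rigidity is needed.

\medskip
\noindent\textbf{Our approach.}
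We first discard the part of the graph that does not affect the count. Restricting the edge-length equations to the shared stress kernel leaves a square system of quadrics, of size linear in $\kappa_d(G)$, with exactly $c_d(G)$ solutions (Proposition~\ref{prop:reduction}). This system need not come from a graph, so we work with arbitrary linear forms in place of edges.

We then degenerate the system by flattening a realisation along one direction. In the limit, the equation of an edge parallel to that direction becomes the square of a linear form, and so it doubles the number of solutions. The difficulty with such degenerations is that the limiting equations may become dependent. Flattening avoids this because infinitesimal rigidity is an affine invariant. Thus a single infinitesimally rigid realisation with $h$ parallel edges forces $2^{h-1}$ solutions (Proposition~\ref{prop:parallel}). Finally, a minor of the rigidity matrix has degree linear in the size of the system. It is therefore non-zero at a point where the edges of a basis have small integer slopes, and a positive proportion of these slopes coincide (Proposition~\ref{prop:slopes}).

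\medskip
\noindent\textbf{Statement of main result.}
Throughout we set $\mu_d:=\binom{2d-1}{d}$, so that $\mu_1=1$, $\mu_2=3$ and $\mu_3=10$.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $G$ be a $d$-rigid graph with at least $d+1$ vertices and stress defect $\kappa=\kappa_d(G)$. Then
\[
2^{(\kappa+d)/\mu_d-1}\;\leq\; c_d(G)\;\leq\; 2^{d\kappa}.
\]
\end{theorem*}

The two bounds agree when $d=1$. A minimally $d$-rigid graph has no non-zero stress, so $\kappa=n-d-1$ and $c_d(G)$ is exponential in $n$. For instance,
\[
c_3(G)\geq 2^{(n-11)/10}\qquad\text{for every minimally $3$-rigid graph on $n$ vertices,}
\]
which answers the question from \cite{GKT20}. We also obtain a quantitative version of Hendrickson's theorem (Corollary~\ref{cor:hendrickson}), and a randomised polynomial-time algorithm approximating $\log c_d(G)$ within a constant factor (Corollary~\ref{cor:algorithm}).

The exponent in the lower bound has to decay with the dimension. If $m_d(n)$ denotes the smallest realisation number of a minimally $d$-rigid graph on $n$ vertices, then Theorem~\ref{thm:dimension} states that
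\[
2^{n/(20d^3)-1}\;\leq\; m_d(n)\;\leq\; C_d\,(2d+2)^{2n/(d+2)}
\]
for $d\geq 2$. We do not claim that our constants are sharp, and all of our counts are over $\CC$.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:kernel} reduces the count to the shared stress kernel. Section~\ref{sec:parallel} contains the degeneration and the construction of realisations with many parallel edges. In Section~\ref{sec:bounds} we prove the main theorem and its corollaries, and study the dependence on $d$. Open questions are collected in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

A statement holds for \emph{generic} points of an irreducible variety if it holds on a non-empty Zariski open subset. A dominant morphism between irreducible complex varieties of equal dimension has a \emph{degree}, namely the size of a generic fibre. Degrees multiply under composition. A generic fibre avoids any given proper subvariety, and the derivative is invertible at each of its points.

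\subsection{Rigidity preliminaries}

Let $G$ be a connected simple graph with vertex set $[n]$ and edge set $E$, where $n\geq d+1$. We equip $\CC^d$ with the quadratic form $\|y\|^2=\sum_k y_k^2$. The \emph{rigidity map} sends $p=(p_1,\dots,p_n)\in(\CC^d)^n$ to
\[
f_{G,d}(p)=\big(\|p_i-p_j\|^2\big)_{ij\in E}\in\CC^E .
\]
The Zariski closure $M_d(G)$ of its image is an irreducible cone, called the \emph{measurement variety}. Half the Jacobian of $f_{G,d}$ is the \emph{rigidity matrix}, whose generic rank is $\dim M_d(G)$. A realisation is \emph{infinitesimally rigid} if this matrix has rank $dn-\binom{d+1}{2}$. By \cite{AR78}, the graph is $d$-rigid if and only if its generic realisations are infinitesimally rigid. It is minimally $d$-rigid if and only if, in addition, $|E|=dn-\binom{d+1}{2}$.

Two realisations are \emph{congruent} if they differ by a translation and an element of $O(d,\CC)$. For a $d$-rigid graph, $c_d(G)$ is the number of congruence classes in $f_{G,d}^{-1}(f_{G,d}(p))$ for generic $p$; see \cite{DG24}. A \emph{$0$-extension} adds a new vertex of degree $d$. It preserves minimal $d$-rigidity and doubles $c_d$ \cite[Lemma 7.1]{DG24}.

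\subsection{Stress preliminaries}

A \emph{stress} of $(G,p)$ is a vector $\omega\in\CC^E$ that annihilates the image of the rigidity matrix. Its \emph{stress matrix} is the symmetric $n\times n$ matrix $\Omega$ with
\begin{equation}\label{eq:stressmatrix}
y^{T}\Omega x=\sum_{ij\in E}\omega_{ij}(x_i-x_j)(y_i-y_j)\qquad\text{for all }x,y\in\CC^n .
\end{equation}
The kernel of $\Omega$ contains the all-ones vector $\mathbf 1$ and the $d$ coordinate vectors of $p$.

\begin{definition}
The \emph{shared stress kernel} $K(G,p)\subseteq\CC^n$ is the intersection of the kernels of all stress matrices of $(G,p)$. The \emph{stress defect} of $G$ is $\kappa_d(G):=\dim K(G,p)-d-1$ for generic $p$.
\end{definition}

The shared stress kernel was introduced in \cite[Section 4]{GHT10}. We use the following part of the main result of that paper, but only to treat small values of $\kappa_d(G)$ in Corollary~\ref{cor:algorithm}.

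\begin{theorem}[\cite{GHT10}]\label{thm:GHT}
If $G$ is $d$-rigid and $\kappa_d(G)\geq1$, then $G$ is not generically globally rigid. In particular $c_d(G)\geq2$.
\end{theorem}

\subsection{Algebraic preliminaries}

Let $L$ be a complex vector space of dimension $N\geq d$. We write $x\cdot y\in\Sym^2L$ for the symmetric product, and $P\cdot L$ for the span of all $x\cdot y$ with $x\in P$ and $y\in L$. For a subspace $P$ of dimension $j$ we have
\begin{equation}\label{eq:dimPL}
\dim (P\cdot L)=jN-\tbinom j2 ,
\end{equation}
which is strictly increasing for $0\leq j\leq N$. The \emph{Gram tensor} of $p=(x^1,\dots,x^d)\in L^d$ is
\[
\Gamma(p):=x^1\cdot x^1+\dots+x^d\cdot x^d .
\]
The Gram tensors form the variety $\Sigma_d(L)$ of symmetric tensors of rank at most $d$, which is irreducible of dimension $dN-\binom d2$. The tensor $\Gamma(p)$ has rank $d$ exactly when the span $P$ of $x^1,\dots,x^d$ has dimension $d$. In that case $\Gamma(p)$ determines $p$ up to $O(d,\CC)$, and $\Sigma_d(L)$ is smooth at $\Gamma(p)$ with tangent space $P\cdot L$.

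We need two classical theorems.

\begin{theorem}[\cite{HT84}]\label{thm:HT}
If $\dim L=d+\kappa$, then
\[
\deg\Sigma_d(L)=\prod_{i=0}^{\kappa-1}\binom{d+\kappa+i}{\kappa-i}\Big/\binom{2i+1}{i}.
\]
\end{theorem}

\begin{theorem}[{Linearity of Gauss fibres; see \cite[Section 2.3.2]{FP01}}]\label{thm:gauss}
Let $M\subseteq\CC^m$ be an irreducible cone and let $\lambda\in M$ be generic. The set of smooth points $\lambda'\in M$ with $T_{\lambda'}M=T_\lambda M$ has as its Zariski closure a linear subspace of $\CC^m$.
\end{theorem}

We call this subspace the \emph{Gauss fibre} through $\lambda$.

\section{Realisation numbers via the shared stress kernel}\label{sec:kernel}

In this section we replace a $d$-rigid graph by a minimally rigid object whose size is governed by the stress defect. This requires a class of objects slightly larger than graphs.

\begin{definition}
An \emph{edge system} $\cS=(L,(\ell_e)_{e\in E})$ is a complex vector space $L$ of dimension $N\geq d$ with a finite family of linear forms on it. For $x,y\in L$ put
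\[
x*y:=\big(\ell_e(x)\ell_e(y)\big)_{e\in E}\in\CC^E ,
\]
and let $\pi\colon\Sym^2L\to\CC^E$ be the linear map with $\pi(x\cdot y)=x*y$. For a subspace $P\subseteq L$ we write $P*L:=\pi(P\cdot L)$.

We call $\cS$ \emph{minimally $d$-rigid} if $|E|=dN-\binom d2$ and $\pi\colon\Sigma_d(L)\to\CC^E$ is dominant. The degree of this map is then denoted by $c_d(\cS)$. A \emph{realisation} $p=(x^1,\dots,x^d)\in L^d$ is \emph{regular} if $x^1*L+\dots+x^d*L=\CC^E$.
\end{definition}

\begin{example}[Graphs]\label{ex:graph}
Given $G$, let $L_G=\{x\in\CC^n\mid x_1=0\}$ and let $\ell_{ij}(x)=x_i-x_j$ for each edge $ij$ with $i<j$. A realisation of $G$ with vertex $1$ at the origin is the same as a tuple $p=(x^1,\dots,x^d)\in L_G^d$ of coordinate vectors, and $f_{G,d}(p)=\pi(\Gamma(p))$. The rigidity matrix has image $P*L_G$, where $P$ is the span of the $x^k$.

If $G$ is $d$-rigid, then $\pi\colon\Sigma_d(L_G)\to M_d(G)$ is a dominant map between varieties of equal dimension. Its generic fibre consists of tensors of rank $d$, which correspond to congruence classes, so its degree is $c_d(G)$. If $G$ is minimally $d$-rigid, then so is its edge system, and the regular realisations are the infinitesimally rigid ones.
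\end{example}

\begin{lemma}\label{lem:regular}
Let $\cS$ be a minimally $d$-rigid edge system.
\begin{enumerate}
\item The regular realisations form a non-empty Zariski open subset of $L^d$.
\item If $p$ is regular, then its span $P$ has dimension $d$ and $\pi\colon P\cdot L\to\CC^E$ is an isomorphism.
\item The forms $\ell_e$ span $L^*$.
\item If $p_1,\dots,p_h$ are regular, and their Gram tensors are distinct and have the same image under $\pi$, then $c_d(\cS)\geq h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regularity says that the dominant map $\pi\circ\Gamma$ has surjective derivative at $p$, which gives (1). Part (2) follows from \eqref{eq:dimPL}. If every $\ell_e$ vanished on some $y\neq0$, then for non-zero $x\in P$ the tensor $x\cdot y$ would contradict (2). This gives (3). For (4), part (2) and the inverse function theorem show that $\pi|_{\Sigma_d(L)}$ is a local isomorphism at each $\Gamma(p_i)$. Hence all nearby fibres contain at least $h$ points, and some of these fibres are generic.
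\end{proof}

The link between stress kernels and Gauss fibres in the next proof comes from \cite{GHT10}, and was developed further in \cite{GTT19,Gar23}. We use it to keep track of the degree.

\begin{proposition}\label{prop:reduction}
Let $G$ be $d$-rigid and put $N=\kappa_d(G)+d$. There is a minimally $d$-rigid edge system $\cS$ on a space of dimension $N$ with $c_d(\cS)=c_d(G)$. Moreover, the generic Gauss fibre of $M_d(G)$ has dimension $dN-\binom d2$.
\end{proposition}

\begin{proof}
Write $M=M_d(G)$, and regard $\pi$ as the map $\Sigma_d(L_G)\to M$ of Example~\ref{ex:graph}. There is a non-empty open set $M^\circ$ of smooth points of $M$ with the following property. For each $\lambda\in M^\circ$, the fibre $\pi^{-1}(\lambda)$ consists of exactly $c_d(G)$ tensors, all of rank $d$, and
\begin{equation}\label{eq:tangent}
T_\lambda M=P_X*L_G\qquad\text{for all }X\in\pi^{-1}(\lambda).
\end{equation}
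Here $P_X$ is the span of any realisation with Gram tensor $X$.

Take a generic $p\in L_G^d$. Then $\lambda=f_{G,d}(p)$ lies in $M^\circ$ and Theorem~\ref{thm:gauss} applies to it. Let $T=T_\lambda M$ and let $\Lambda$ be the Gauss fibre through $\lambda$. The set
\[
U:=\{\lambda'\in M^\circ\mid T_{\lambda'}M=T\}
\]
is open and dense in $\Lambda$. Put $L:=K(G,p)\cap L_G$. Since $K(G,p)=\CC\mathbf 1\oplus L$, we have $\dim L=N$. The stresses of $(G,p)$ form the annihilator of $T$, so \eqref{eq:stressmatrix} gives
\begin{equation}\label{eq:L}
L=\{x\in L_G\mid x*L_G\subseteq T\}.
\end{equation}

Let $X\in\pi^{-1}(M^\circ)$. By \eqref{eq:tangent} and \eqref{eq:L}, we have $P_X\subseteq L$ if and only if $T_{\pi(X)}M\subseteq T$. These two tangent spaces have equal dimension, so the inclusion is equivalent to $\pi(X)\in U$. Therefore
\[
\pi^{-1}(U)=\Sigma_d(L)\cap\pi^{-1}(M^\circ).
\]
The right-hand side is open in the irreducible variety $\Sigma_d(L)$ and contains $\Gamma(p)$. Hence $\pi$ maps $\Sigma_d(L)$ into $\Lambda$, and each point of $U$ has exactly $c_d(G)$ preimages in $\Sigma_d(L)$. In particular $\dim\Lambda=\dim\Sigma_d(L)=dN-\binom d2$.

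As $\Lambda$ is a linear space, there is a set $E'\subseteq E$ for which the coordinate projection $\Lambda\to\CC^{E'}$ is an isomorphism. The system $\cS=(L,(\ell_e|_L)_{e\in E'})$ has the required properties.
\end{proof}

\begin{example}
Glue $t$ copies of $K_{d+2}$ along a common $K_d$. An edge count shows that the stress space has dimension $t$, with one generator supported on each copy. So $K(G,p)$ consists of the vectors that are affine functions of $p$ on each copy separately. This space has dimension $d+t$, and thus $\kappa_d(G)=t-1$. Each copy can be reflected in the hyperplane spanned by the $K_d$, and $c_d(G)=2^{t-1}$.
\end{example}

\section{Realisation numbers via parallel edges}\label{sec:parallel}

In this section $\cS=(L,(\ell_e)_{e\in E})$ is a minimally $d$-rigid edge system and $N=\dim L$. The \emph{edge vector} of $e\in E$ in a realisation $p=(x^1,\dots,x^d)$ is $(\ell_e(x^1),\dots,\ell_e(x^d))\in\CC^d$. A set $F\subseteq E$ is \emph{parallel in $p$} if its edge vectors lie on a common line through the origin.

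\subsection{Flattening a realisation}

The map $\tau$ in the following proof is a tangential projection. The principle that the degree of such a projection bounds a secant degree from below is due to Ciliberto and Russo \cite{CR06}. We argue directly, since our centre of projection is not generic. The factor of two for each edge may be compared with the doubling under vertex splitting in \cite{JO19,DNS26}.

\begin{proposition}\label{prop:parallel}
If a non-empty set $F\subseteq E$ is parallel in some regular realisation, then $c_d(\cS)\geq2^{|F|-1}$.
\end{proposition}

\begin{proof}
Let $P$ be the span of the given realisation. The forms $\ell_e$ with $e\in F$ all vanish on some hyperplane $P'$ of $P$. Choose a basis $x^1,\dots,x^{d-1}$ of $P'$, a vector $z\in P\setminus P'$, and a complement $Z$ of $P'$ in $L$ that contains $z$. Then
\begin{equation}\label{eq:splitting}
\Sym^2L=(P'\cdot L)\oplus\Sym^2Z\qquad\text{and}\qquad P\cdot L=(P'\cdot L)\oplus(z\cdot Z).
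\end{equation}

We first count the solutions of the limiting system. Put $T':=P'*L$ and consider
\[
\tau\colon Z\to\CC^E/T',\qquad w\mapsto w*w+T'.
\]
By \eqref{eq:splitting} and Lemma~\ref{lem:regular}(2), the linear map $w\mapsto z*w+T'$ is an isomorphism from $Z$ to $\CC^E/T'$. It is half the derivative of $\tau$ at $z$, so $\tau$ is a dominant map between spaces of equal dimension.

For $e\in F$, the $e$-th coordinate function of $\CC^E$ vanishes on $T'$. These functions therefore descend to linearly independent functions on $\CC^E/T'$, and we extend them to a system of linear coordinates. In these coordinates
\[
\tau(w)=\big((\ell_e(w)^2)_{e\in F},\,q_1(w),\dots,q_r(w)\big)
\]
for some quadratic forms $q_i$. So $\tau$ is the composition of
\begin{equation}\label{eq:sigma}
\sigma(w):=\big((\ell_e(w))_{e\in F},\,q_1(w),\dots,q_r(w)\big)
\end{equation}
with the map that squares the first $|F|$ coordinates. Since $\tau$ is dominant, so is $\sigma$, and
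\[
\deg\tau=2^{|F|}\deg\sigma\geq2^{|F|}.
\]
Let $h=2^{|F|-1}$ and choose a generic $\lambda\in\CC^E$. We can then find $w_1,\dots,w_h\in\tau^{-1}(\lambda+T')$ such that $w_i\neq\pm w_j$ for $i\neq j$, and such that the derivative of $\tau$ is invertible at each $w_i$.

We now lift these solutions to $\cS$. For $t\in\CC$, $u=(u^1,\dots,u^{d-1})\in L^{d-1}$ and $w\in Z$, define
\[
H_t(u,w):=2\sum_{k=1}^{d-1}x^k*u^k+w*w+t\sum_{k=1}^{d-1}u^k*u^k .
\]
The first sum ranges over $T'$ as $u$ varies. Hence there are $u_i\in L^{d-1}$ with $H_0(u_i,w_i)=\lambda$, and the derivative of $H_0$ is surjective at each $(u_i,w_i)$. The implicit function theorem provides holomorphic curves $(u_i(t),w_i(t))$ through these points with
\[
H_t(u_i(t),w_i(t))=\lambda
\]
for small $t$, and the derivative of $H_t$ remains surjective along them. For small real $t>0$ put
\[
p_i(t):=\big(x^1+tu_i^1(t),\ \dots,\ x^{d-1}+tu_i^{d-1}(t),\ \sqrt t\,w_i(t)\big)\in L^d .
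\]
We check the hypotheses of Lemma~\ref{lem:regular}(4). First,
\[
\pi(\Gamma(p_i(t)))=\sum_{k=1}^{d-1}x^k*x^k+t\lambda
\]
does not depend on $i$. Second, the image of the derivative of $H_t$ at $(u_i(t),w_i(t))$ is contained in $\sum_k(x^k+tu_i^k(t))*L+w_i(t)*L$, so $p_i(t)$ is regular. Third, the component of $\Gamma(p_i(t))$ in the summand $\Sym^2Z$ of \eqref{eq:splitting} is $t\,w_i\cdot w_i+O(t^2)$. As $w_i\neq\pm w_j$, the tensors $w_i\cdot w_i$ are distinct, and hence so are the $\Gamma(p_i(t))$ for small $t>0$. We conclude that $c_d(\cS)\geq h$.
\end{proof}

\begin{example}
Let $G$ be the $4$-cycle $1234$ with the chord $13$, and let $d=2$. Realise it as a square with coordinate vectors $x^1=(0,0,1,1)$ and $z=(0,1,1,0)$. This realisation is infinitesimally rigid, and the edges $12$ and $34$ are parallel. Here $T'$ consists of all vectors supported on $\{13,14,23\}$. Thus $\tau$ records the squared lengths of the two vertical edges, and it has degree $4$. Proposition~\ref{prop:parallel} gives $c_2(G)\geq2$, which is the true value.
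\end{example}

\subsection{Realisations with many parallel edges}

It remains to find a regular realisation with a large parallel set. Our argument is in the spirit of the work on rigid realisations with few vertex locations \cite{AN20,Kir21}, with slopes in the role of locations. We use a standard interpolation lemma, closely related to the Combinatorial Nullstellensatz \cite{Alo99}. For $\alpha\in\ZZ_{\geq0}^m$ we write $|\alpha|$ for the sum of its entries.

\begin{lemma}\label{lem:simplex}
If $J\in\CC[s_1,\dots,s_m]$ is non-zero and has degree at most $D$, then $J(\alpha)\neq0$ for some $\alpha\in\ZZ_{\geq0}^m$ with $|\alpha|\leq D$.
\end{lemma}

\begin{proof}
Expand $J$ in the basis $\prod_i\binom{s_i}{\beta_i}$, where $|\beta|\leq D$. Among the indices with non-zero coefficient, choose $\alpha$ with $|\alpha|$ minimal. The basis element indexed by $\beta$ vanishes at $\alpha$ unless $\beta_i\leq\alpha_i$ for all $i$. So $J(\alpha)$ equals the coefficient of the element indexed by $\alpha$.
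\end{proof}

\begin{proposition}\label{prop:slopes}
There is a regular realisation of $\cS$ in which at least $N/\mu_d$ elements of $E$ are parallel.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:regular}(3) there is a set $B\subseteq E$ such that $(\ell_e)_{e\in B}$ is a basis of $L^*$. By Lemma~\ref{lem:regular}(1) there is a regular realisation whose last coordinate vector $z$ satisfies $\ell_e(z)\neq0$ for all $e\in B$. We fix $z$ and parametrise the other coordinate vectors by slopes. For $s=(s_e)_{e\in B}$ with $s_e\in\CC^{d-1}$, define $x^k(s)\in L$ by
\[
\ell_e(x^k(s))=s_{e,k}\,\ell_e(z)\qquad\text{for }e\in B\text{ and }k\in[d-1].
\]
The map $s\mapsto(x^1(s),\dots,x^{d-1}(s))$ is a linear isomorphism onto $L^{d-1}$. In the realisation $p(s):=(x^1(s),\dots,x^{d-1}(s),z)$, the edge vector of $e\in B$ is a multiple of $(s_e,1)$.

The realisation $p(s)$ is regular when the linear map
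\[
L^d\to\CC^E,\qquad (u^1,\dots,u^d)\mapsto\sum_{k=1}^{d-1}x^k(s)*u^k+z*u^d
\]
is surjective. This happens for some $s$, so some $|E|\times|E|$ minor $J(s)$ of its matrix is a non-zero polynomial. The matrix has $(d-1)N$ columns that are linear in $s$, and its other columns are constant. Hence $\deg J\leq(d-1)N$. By Lemma~\ref{lem:simplex}, we can choose $s$ with $p(s)$ regular, with all $s_e\in\ZZ_{\geq0}^{d-1}$, and with $\sum_{e\in B}|s_e|\leq(d-1)N$.

Let $h$ be the largest number of elements of $B$ that have the same slope $s_e$. Then
\[
N\leq\sum_{e\in B}(d-|s_e|)\leq h\sum_{\substack{a\in\ZZ_{\geq0}^{d-1}\\ |a|<d}}(d-|a|).
\]
The last sum counts the pairs $(a,j)\in\ZZ_{\geq0}^{d-1}\times\ZZ_{\geq0}$ with $|a|+j\leq d-1$, so it equals $\binom{2d-1}{d}=\mu_d$. Thus $h\geq N/\mu_d$, and elements with equal slopes are parallel.
\end{proof}

\section{Upper and lower bounds}\label{sec:bounds}

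\subsection{Bounds in terms of the stress defect}

The lower bound is now at hand. For the upper bound we apply the method of Borcea and Streinu \cite{BS04} to the reduced system.

\begin{theorem}\label{thm:main}
Let $G$ be a $d$-rigid graph with at least $d+1$ vertices and stress defect $\kappa=\kappa_d(G)$. Then
\[
2^{(\kappa+d)/\mu_d-1}\leq c_d(G)\leq 2^{d\kappa}.
\]
\end{theorem}

\begin{proof}
Let $\cS$ be the system given by Proposition~\ref{prop:reduction}, on a space $L$ of dimension $\kappa+d$. The lower bound follows from Propositions~\ref{prop:slopes} and~\ref{prop:parallel}.

A generic fibre of $\pi|_{\Sigma_d(L)}$ is a finite intersection of $\Sigma_d(L)$ with an affine subspace, so $c_d(\cS)\leq\deg\Sigma_d(L)$. Fix $\kappa$ and denote this degree by $D(d)$. Let $I$ be the set of integer pairs $(i,a)$ with $0\leq i\leq\kappa-1$ and $2i+1\leq a\leq\kappa+i$. By Theorem~\ref{thm:HT},
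\[
D(d)=C\prod_{(i,a)\in I}\Big(1+\frac da\Big)
\]
for a constant $C$ independent of $d$. We have $D(1)=2^\kappa$, the degree of the quadratic Veronese embedding of $\mathbb P^\kappa$. We also have
\[
\prod_{(i,a)\in I}\Big(1+\frac1a\Big)=\prod_{i=0}^{\kappa-1}\frac{\kappa+i+1}{2i+1}=2^\kappa .
\]
Hence $C=1$, and the inequality $1+d/a\leq(1+1/a)^d$ gives $D(d)\leq2^{d\kappa}$.
\end{proof}

\begin{corollary}\label{cor:minimal}
Every minimally $d$-rigid graph on $n\geq d+1$ vertices satisfies $c_d(G)\geq2^{(n-1)/\mu_d-1}$.
\end{corollary}

\begin{proof}
The only stress of a generic framework is zero, so $K(G,p)=\CC^n$ and $\kappa_d(G)+d=n-1$.
\end{proof}

Call an edge $e$ of a $d$-rigid graph \emph{essential} if $G-e$ is not $d$-rigid. Hendrickson's theorem \cite{Hen92} obtains a second realisation from one essential edge, when $n\geq d+2$. Many essential edges give exponentially many realisations, however large the rest of the graph may be.

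\begin{corollary}\label{cor:hendrickson}
If a $d$-rigid graph $G$ on at least $d+1$ vertices has $b$ essential edges, then $c_d(G)\geq2^{b/(d\mu_d)-1}$.
\end{corollary}

\begin{proof}
Let $B$ be the set of essential edges. These are the coloops of the row matroid of the generic rigidity matrix, so $\dim M_d(G)=\dim M_d(G-B)+b$. The inclusion of irreducible varieties $M_d(G)\subseteq M_d(G-B)\times\CC^B$ is therefore an equality. It follows that the tangent space of $M_d(G)$ is constant along translates of $\CC^B$, so the generic Gauss fibre has dimension at least $b$. Proposition~\ref{prop:reduction} gives $b\leq d(\kappa_d(G)+d)$, and we apply Theorem~\ref{thm:main}.
\end{proof}

The stress defect can be found by the method that \cite{GHT10} uses to test global rigidity.

\begin{corollary}\label{cor:algorithm}
Every $d$-rigid graph on at least $d+1$ vertices satisfies
\[
\frac{\kappa_d(G)}{2\mu_d}\leq\log_2c_d(G)\leq d\,\kappa_d(G).
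\]
For fixed $d$, there is consequently a randomised polynomial-time algorithm that approximates $\log_2c_d(G)$ within a constant factor.
\end{corollary}

\begin{proof}
The case $\kappa_d(G)=0$ is immediate. Otherwise, Theorems~\ref{thm:GHT} and~\ref{thm:main} give $\log_2c_d(G)\geq\max\{1,y-1\}\geq y/2$, where $y=\kappa_d(G)/\mu_d$.

For the algorithm, fix a non-zero minor of the rigidity matrix whose size is the generic rank. Where this minor does not vanish, Cramer's rule gives a basis of the stress space with polynomial entries of degree at most $dn$. Stack the corresponding stress matrices. The generic rank of the result is witnessed by a minor of degree at most $dn^2$. So $\dim K(G,p)$ takes its generic value outside a hypersurface of degree at most $2dn^2$. Choose the coordinates of $p$ independently and uniformly from $[8dn^2]$. By the Schwartz--Zippel lemma, Gaussian elimination then returns $\kappa_d(G)$ with probability at least $3/4$.
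\end{proof}

\subsection{Dependence on the dimension}

The constant $\mu_d$ is exponential in $d$. For minimally rigid graphs the correct behaviour is polynomial.

\begin{theorem}\label{thm:dimension}
For each $d\geq2$ there is a constant $C_d$ such that, for all $n\geq d+1$,
\[
2^{n/(20d^3)-1}\leq m_d(n)\leq C_d\,(2d+2)^{2n/(d+2)} .
\]
\end{theorem}

For the lower bound, we use the fact that a vertex of small degree affects few rows of the rigidity matrix. Lemma~\ref{lem:simplex} is replaced by a dimension count of the kind introduced by Heintz and Schnorr \cite{HS80}.

\begin{lemma}\label{lem:hitting}
Let $m>(d+1)r^2$, and let $a_1,\dots,a_m\in\CC^d$ have coordinates that are algebraically independent over $\QQ$. If $A_0,\dots,A_d$ are complex $r\times r$ matrices and the polynomial $g(y)=\det(A_0+y_1A_1+\dots+y_dA_d)$ is non-zero, then $g(a_j)\neq0$ for some $j$.
\end{lemma}

\begin{proof}
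The entries of the $A_k$ generate a field $\mathbb F$ of transcendence degree at most $(d+1)r^2$ over $\QQ$. If $g(a_j)=0$, then $\mathbb F(a_j)$ has transcendence degree at most $d-1$ over $\mathbb F$. Were this the case for all $j$, we would have $md\leq(d+1)r^2+m(d-1)$, contrary to the choice of $m$.
\end{proof}

For the upper bound, we need a graph with about $d^2/2$ vertices and only $2^{O(d\log d)}$ realisations. Let $H_d$ be the complete bipartite graph with parts of sizes $d+1$ and $\binom{d+1}{2}$. It has $\binom{d+2}{2}$ vertices and $d\binom{d+2}2-\binom{d+1}2$ edges. For $d\geq2$ it is $d$-rigid \cite{BR80,Whi84}, and hence minimally $d$-rigid. The passage to the inverse Gram matrix below is familiar from time-of-arrival self-calibration \cite{Kua+13}.

\begin{lemma}\label{lem:bipartite}
For $d\geq2$ we have $c_d(H_d)\leq d^d(d+1)$.
\end{lemma}

\begin{proof}
Let $v_0=0,v_1,\dots,v_d$ be the points of the first part and $b_j$ the points of the second. Fix generic values $\lambda_{ij}$ for $\|v_i-b_j\|^2$. In every realisation with these lengths, the Gram matrix $A$ of $v_1,\dots,v_d$ is invertible. Let $g=\diag A\in\CC^d$, and let $\nu_j\in\CC^d$ have entries $\lambda_{0j}-\lambda_{ij}$ for $i\in[d]$. The edge equations at $b_j$ are equivalent to
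\[
2\langle v_i,b_j\rangle=(g+\nu_j)_i\quad\text{for }i\in[d],\qquad\text{and}\qquad\|b_j\|^2=\lambda_{0j}.
\]
The first $d$ of these determine $b_j$. The last then reads $(g+\nu_j)^TA^{-1}(g+\nu_j)=4\lambda_{0j}$. So congruence classes correspond bijectively to invertible symmetric matrices $A$ that satisfy this equation for every $j$.

Take as unknowns $Q=A^{-1}$, $w=Qg$ and $s=g^TQg$. The congruence classes now correspond to the solutions with $\det Q\neq0$ of
\begin{gather*}
s+2\nu_j^Tw+\nu_j^TQ\nu_j=4\lambda_{0j}\quad\text{for all }j,\\
\adj(Q)\,w=\diag\adj(Q),\qquad s\det Q=w^T\adj(Q)\,w .
\end{gather*}
There are finitely many such solutions, so they are isolated. The system has $\binom{d+1}2+d+1$ unknowns. It consists of $\binom{d+1}{2}$ linear equations, $d$ equations of degree $d$, and one equation of degree $d+1$. B\'ezout's theorem gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
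We begin with the lower bound. Let $G$ be minimally $d$-rigid on $n$ vertices. Order the vertices so that the first has maximum degree and every other vertex has an earlier neighbour, which we call its parent. Put $r=3d-1$, and let $S$ be the set of vertices of degree at most $r$, excluding the first vertex.

All degrees are at least $d$, and $\sum_v(\deg v-d)<dn$. So fewer than $n/2$ vertices have degree greater than $r$. If the first vertex is one of them, then $|S|>n/2$. If it is not, then $|S|=n-1\geq n/2$.

Let $m=(d+1)r^2+1$, so that $m\leq10d^3$, and fix $a_1,\dots,a_m$ as in Lemma~\ref{lem:hitting}. Choose an $|E|\times|E|$ minor $J$ of the rigidity matrix and a realisation $p$ with $J(p)\neq0$. We move the vertices of $S$ one at a time, in order, while keeping $J$ non-zero.

Suppose that $v\in S$ is next and that $u$ is its parent. Keep all other vertices fixed, and regard $J$ as a polynomial in $y=p_v-p_u$. This polynomial is non-zero at the current position of $v$. The rows of the edges at $v$ are affine functions of $y$. The other rows are constant and linearly independent, so we can eliminate them by constant column operations. This expresses $J$ as a non-zero multiple of a determinant of size $\deg v\leq r$ with affine entries, which we pad to size $r$ with an identity block. By Lemma~\ref{lem:hitting}, we can move $v$ to $p_u+a_j$ for some $j$ without making $J$ vanish. Later steps move neither $u$ nor $v$.

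At the end we have an infinitesimally rigid realisation in which $|S|$ distinct edges have their edge vectors among $\pm a_1,\dots,\pm a_m$. At least $|S|/m\geq n/(20d^3)$ of these edges are parallel. Proposition~\ref{prop:parallel}, applied to the system of Example~\ref{ex:graph}, gives the lower bound.

For the upper bound we use a fan construction, as in \cite{BS04,GKT20,Gra25}. Apply $d$ successive $0$-extensions to $H_d$, joining the $i$-th new vertex to the $i-1$ earlier new vertices and to $d-i+1$ vertices of $H_d$. The resulting graph $H'$ is minimally $d$-rigid, its new vertices form a $K_d$, and $c_d(H')=2^dc_d(H_d)$.

Let $G_t$ consist of $t\geq1$ copies of $H'$ glued along this $K_d$. It has $n_t=d+t\binom{d+2}2$ vertices and $dn_t-\binom{d+1}2$ edges. It is $d$-rigid because the copies share $d$ vertices, and so it is minimally $d$-rigid. For generic edge lengths, we may fix the position of the $K_d$ by a congruence. Exactly two isometries fix it pointwise, so each copy of $H'$ has at most $2c_d(H')$ positions. By Lemma~\ref{lem:bipartite},
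\[
c_d(G_t)\leq\big(2^{d+1}d^d(d+1)\big)^t\leq(2d+2)^{(d+1)t}\leq(2d+2)^{2n_t/(d+2)} .
\]
Any $n\geq n_1$ is reached from some $G_t$ by fewer than $\binom{d+2}{2}$ further $0$-extensions. These extensions, and the finitely many values $n<n_1$, are absorbed into $C_d$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Computations}
Proposition~\ref{prop:reduction} is constructive, since $L$ and $E'$ are obtained from a generic realisation by linear algebra. It replaces the edge-length equations of $G$ by $d\kappa_d(G)+\binom{d+1}{2}$ quadrics. By Corollary~\ref{cor:algorithm}, their B\'ezout number is at most $2^{\binom{d+1}2}c_d(G)^{2d\mu_d}$. For fixed $d$, the B\'ezout number of the reduced system is thus polynomial in the number of realisations, regardless of the size of the graph.

\subsection{Real and spherical realisations}
The realisation number on the $d$-sphere is at least $c_d(G)$ \cite{DG24}, so our lower bounds also hold there. They do not carry over to real realisations. The realisation in Proposition~\ref{prop:slopes} can be chosen real, but we do not know whether the map $\sigma$ of \eqref{eq:sigma} has real preimages for many choices of signs at once. Does every $d$-rigid graph have a generic real framework with $2^{\varepsilon_d\kappa_d(G)}$ non-congruent real realisations, for some $\varepsilon_d>0$? By Theorem~\ref{thm:main}, this would mean that the real and complex realisation numbers are polynomially related.

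\subsection{The optimal exponent}
Theorem~\ref{thm:dimension} places the asymptotic value of $n^{-1}\log m_d(n)$ between constant multiples of $d^{-3}$ and $d^{-1}\log d$. The gap would shrink to a logarithmic factor if every minimally $d$-rigid graph had an infinitesimally rigid realisation with $\Omega(n/d)$ parallel edges. We also do not know whether $\mu_d$ in Theorem~\ref{thm:main} can be replaced by a polynomial in $d$ for all $d$-rigid graphs.

\end{document}
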